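\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{exam}[thm]{Example}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\oO}{\mathcal{O}}
\newcommand{\fF}{\mathcal{F}}
\newcommand{\mM}{\mathcal{M}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Def}{Def}
\DeclareMathOperator{\MF}{MF}
\DeclareMathOperator{\tr}{tr}

\title{{\bf Multiple cover formula of generalized DT invariants:
a direct reduction to trees}}
\author{Claude}
\date{Autonomous unpublished manuscript}

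\begin{document}
\maketitle

\begin{abstract}
Toda proved that the local multiple cover formula for a nodal
rational curve in a Calabi-Yau 3-fold follows from the same formula
for trees of $\PP^1$ in iterated cyclic covers, provided that the
moduli stacks on these covers are locally critical loci. We give a
short proof of his theorem, and show that the critical locus
hypothesis can be dropped. We write the generalized DT invariant in
terms of weighted Euler characteristics of spaces of framed flags,
and compute these modulo large primes using torsion points of the
Jacobian. No stable pairs or wall-crossing formulas are used.
\end{abstract}

\section{Introduction}
The purpose of this paper is to give a simpler proof of the main
theorem of Toda's paper~\cite{Todjac}. That theorem rests on
localization with respect to the Jacobian of a nodal curve. The
definition of generalized Donaldson-Thomas (DT) invariants involves
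a logarithm in the Hall algebra, which appeared hard to localize, and
so the proof in~\cite{Todjac} passes through a second counting
theory. We show that the logarithm can be localized directly.

\subsection{The local multiple cover formula}
Let $X$ be a smooth projective Calabi-Yau 3-fold over $\CC$. To an
integer $n$ and a non-zero effective one cycle $\gamma$ on $X$, the
theory of Joyce-Song~\cite{JS} attaches an invariant
\begin{align*}
N_{n,\gamma}\in\mathbb{Q}.
\end{align*}
It is a virtual count of semistable sheaves $F$ with $\chi(F)=n$
whose fundamental cycle $[F]$ equals $\gamma$. The local multiple
cover formula, conjectured in~\cite{Todpara}, is
\begin{align}\label{mult}
N_{n,\gamma}=\sum_{k\ge1,\ k|(n,\gamma)}\frac{1}{k^2}N_{1,\gamma/k}.
\end{align}
It refines the corresponding formula for homology classes
in~\cite[Conjecture~6.20]{JS}.

\subsection{Main result}
Suppose that $\gamma$ is supported on a nodal curve $C$. A
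\textit{cyclic neighborhood}
\begin{align*}
(C'\subset U')\stackrel{\sigma'}{\to}(C\subset X)
\end{align*}
is obtained from a small analytic neighborhood of $C$ by repeatedly
taking a cyclic cover and shrinking it around a connected subcurve.
(See Definition~\ref{def:cyclic}.) One cycles $\gamma'$ on $C'$ have
invariants $N_{n,\gamma'}(U')$ of their own. We prove the following:

\begin{thm}\label{thm:main}
Let $X$ be a smooth projective Calabi-Yau 3-fold over $\CC$, and let
$C\subset X$ be a reduced curve with at worst nodal singularities,
all of whose components have geometric genus zero. Fix $n\in\ZZ$ and
a one cycle $\gamma$ supported on $C$. Assume that
\begin{align*}
N_{n,\gamma'}(U')=\sum_{k\ge1,\ k|(n,\gamma')}
\frac{1}{k^2}N_{1,\gamma'/k}(U')
\end{align*}
whenever $(C'\subset U')\stackrel{\sigma'}{\to}(C\subset X)$ is a
cyclic neighborhood, $C'$ is a tree of $\PP^1$, and $\gamma'$ is a
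one cycle on $C'$ with $\sigma'_*\gamma'=\gamma$. Then (\ref{mult})
holds.
\end{thm}

This is~\cite[Theorems~1.2 and~4.7]{Todjac} without the first of its
two hypotheses, which asks for critical locus charts on each $U'$.
It follows from a covering formula valid for every $n$
(Theorem~\ref{thm:cover}): the invariant of $\gamma$ is the sum of
the invariants of its connected lifts to an infinite cyclic cover,
taken up to translation.

\subsection{Idea for a cycle of multiplicity two}
Let $C$ be irreducible with one node, and let $\gamma=2[C]$. Take a
small surface $D$ transversal to $C$. If $F$ is semistable with
$[F]=\gamma$, then $F|_D$ is a vector space of dimension two.
Consider the data of $F$, a flag in $F$, and a decomposition of
$F|_D$ into two numbered lines. The data which split as direct sums
cancel in the logarithm. What remains expresses $2!\,N_{n,\gamma}$
in terms of weighted Euler characteristics of algebraic spaces.

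A line bundle of large prime order $p$ acts on these spaces. A fixed
point comes from the $p$-fold cover of $C$, which is a circle of
curves $C_a$ with $a\in\ZZ/p$, and each of the two lines lies on one
of the $C_a$. Up to rotation, either both lines lie on $C_0$, or
they lie on $C_0$ and $C_1$ in one of two orders. Euler
characteristics are determined modulo $p$ by fixed points, and $p$
is arbitrary, so we find
\begin{align*}
N_{n,2[C]}=N_{n,2[C_0]}+N_{n,[C_0]+[C_1]}.
\end{align*}
Here one also needs the Behrend functions on the base and on the
cover to agree. We prove this by averaging a local potential over
$\ZZ/p$.

\subsection{Relation to earlier work}
Several ideas are taken from Toda~\cite{Todpara},~\cite{Todjac}: the
Jacobian action, the restriction to a transversal divisor, cyclic
neighborhoods, the final induction, and the parity argument of
Lemma~\ref{lem:parity}. No result of those papers is used.
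Proposition~\ref{prop:euler} replaces the moduli theory and the
wall-crossing formula of parabolic stable pairs. The averaging
argument of Section~\ref{sec:behrend} replaces the comparison with
simple sheaves and relative Quot schemes in~\cite[Section~6]{Todjac},
as well as the localization theorems for Behrend
functions~\cite{BF},~\cite{LQ} applied there, of which it is a finite
group analogue. Besides standard foundations, we use two published
results: the Milnor fiber formula for Behrend functions, and the
Darboux theorem for sheaves on the projective 3-fold $X$. They are
stated in Section~\ref{sec:behrend}, and neither involves a cover or
a Jacobian action.

The stratification by stabilizers in a maximal torus and the
cancellation of direct sums in the logarithm are due to
Joyce~\cite{JoyMot},~\cite{Joy3}; see also~\cite{BR}.
Proposition~\ref{prop:euler} is an explicit instance of that
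mechanism. Finite subgroups of Jacobians were used to compute Euler
characteristics by Beauville~\cite{Bea}. For stable quiver
representations, the reduction to trees by iterated localization is
due to Weist~\cite{Wei}. A covering formula for rational invariants
of quivers with potential is put forward in~\cite{ACFM}.

The multiple cover formula for homology classes is now a consequence
of Pardon's GW/PT correspondence~\cite{Par}, as explained
in~\cite[Appendix~C]{Kos}. For the product of a symplectic surface
with $\CC$, a cohomological statement over the Chow variety is proved
in~\cite{DHKSV}. Theorem~\ref{thm:main} concerns a single cycle in an
arbitrary $X$, and our proof is independent of these works.

\section{Generalized DT invariants via frames}\label{sec:frames}
In this section, we recall the definition of the invariants and
rewrite it without stacks. We fix an ample line bundle $\oO_X(1)$
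with first Chern class $\omega$, and a holomorphic volume form on
$X$.

\subsection{Local curves and their invariants}
By a \textit{local curve} $C\subset U$, we mean a compact reduced
nodal curve $C$ in a complex manifold $U$ equipped with a local
isomorphism $U\to X$. We pull back $\oO_X(1)$ and the volume form to
$U$. Only the germ of $U$ along $C$ matters, and we shrink $U$ when
convenient.

Let $\mM(U)$ be the analytic stack of coherent sheaves on $U$ with
compact support of dimension at most one. It has an atlas by open
subsets of Douady spaces of quotients of the sheaves
$\oO_U(-k)^{\oplus r}$. We write $\nu_U$, or just $\nu$, for its
Behrend function. (cf.~\cite{Beh},~\cite[Section~4]{JS}.) The value
$\nu_U(F)$ depends only on the germ of the stack at $F$. In
particular, it is unchanged if we shrink $U$ around the support of
$F$, or tensor $F$ with a line bundle on $U$.

Let $C_i$ be the irreducible components of $C$. For a non-zero
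effective cycle $\gamma=\sum_i a_i[C_i]$, we set
\begin{align*}
d=\sum_i a_i,\qquad \gamma!=\prod_i a_i!.
\end{align*}
Semistability is defined by the slope $\chi(F)/(\omega\cdot[F])$. A
semistable sheaf with cycle $\gamma$ is pure, so it is killed by
$I_C^d$. The thickening of $C$ defined by $I_C^d$ is a projective
scheme. By GAGA, the semistable sheaves with $[F]=\gamma$ and
$\chi(F)=n$ thus form an algebraic stack of finite type.

A \textit{flag of length $l$} in such a sheaf is a filtration
\begin{align*}
0=F_0\subsetneq F_1\subsetneq\cdots\subsetneq F_l=F
\end{align*}
in which $F_1,\dots,F_l$ have the same slope. Its subquotients are
semistable, and $l\le d$. Let $\mM_l(\gamma)$ be the algebraic stack
of pairs $(F,F_\bullet)$; we omit $n$ from the notation. The Hall
algebra logarithm is
\begin{align*}
\epsilon_{n,\gamma}=\sum_{l\ge1}c_l[\mM_l(\gamma)],\qquad
c_l=\frac{(-1)^{l-1}}{l}.
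\end{align*}

Let $P$ be the virtual Poincar\'e polynomial, normalized so that
$P(\CC)=q$ and $P=\chi$ at $q^{1/2}=1$. If $G$ is a product of
general linear groups, then $P([Y/G])=P(Y)/P(G)$. We put
$P(Y,\nu)=\sum_k kP(\nu^{-1}(k))$. The generalized DT invariant is
\begin{align}\label{def:N}
N_{n,\gamma}(U)=-\lim_{q^{1/2}\to1}(q-1)
\sum_{l\ge1}c_l\,P(\mM_l(\gamma),\nu),
\end{align}
where $\nu$ is evaluated at $F$. This is the definition
of~\cite{JS} in the form given in~\cite[Definition~4.7]{Tsurvey},
restricted to sheaves with cycle $\gamma$. For $U\subset X$, it is
$N_{n,\gamma}$.

The definition requires $\nu$ to be algebraically constructible on
$\mM_l(\gamma)$. This is clear for $U\subset X$. For the other local
curves whose invariants we use, it also follows from
Proposition~\ref{prop:behrend} below.

\subsection{Framed sheaves}
For each $i$, choose a germ of a smooth surface $D_i\subset U$
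meeting $C_i$ transversally at a smooth point of $C$. We set
\begin{align*}
V_i(F)=H^0(F\otimes\oO_{D_i}),\qquad V(F)=\bigoplus_iV_i(F).
\end{align*}
If $F$ is pure with cycle $\gamma$, then the equation of $D_i$ is not
a zero divisor on $F$, and $\dim V_i(F)=a_i$. So $V$ is exact on the
abelian category of semistable sheaves of a fixed slope supported on
$C$, and it kills no non-zero object. Therefore it is faithful:
\begin{align}\label{faithful}
\End(F)\subset\prod_i\End(V_i(F)).
\end{align}

\begin{defi}
Write $\gamma=\sum_{j\in J}[C_{i(j)}]$, where $J$ is a set with $d$
elements. A \textit{frame} of $F$ is a basis $e=(e_j)_{j\in J}$ of
$V(F)$ with $e_j\in V_{i(j)}(F)$.
\end{defi}

The triples $(F,F_\bullet,e)$ form a principal bundle
\begin{align*}
Q_l(\gamma)\to\mM_l(\gamma)
\end{align*}
with group $G=\prod_i\GL(a_i,\CC)$. By (\ref{faithful}), a framed
sheaf has no non-trivial automorphism. Hence $Q_l(\gamma)$ is an
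algebraic space of finite type.

The $V_i$ also define vector bundles near $F$ on $\mM(U)$, where
supports are allowed to move off $C$. We denote by
\begin{align*}
\Def(F,e)
\end{align*}
the germ at $(F,e)$ of the associated principal $G$-bundle. For the
same reason, this is a germ of an analytic space. It represents
framed deformations of $(F,e)$, and it is smooth over $\mM(U)$ of
relative dimension $\dim G$.

Let $T=(\CC^*)^J\subset G$ be the diagonal torus. For a partition
$\pi$ of the set $J$, let $T_\pi\subset T$ consist of the elements
which are constant on each block.

\begin{lem}\label{lem:stab}
The stabilizer in $T$ of any point of $Q_l(\gamma)$ is one of the
$T_\pi$. If $\pi=\{J_1,\dots,J_r\}$, then $(F,F_\bullet,e)$ is fixed
by $T_\pi$ if and only if there is a decomposition
$F=F^1\oplus\cdots\oplus F^r$, compatible with the flag, such that
$(e_j)_{j\in J_b}$ is a frame of $F^b$ for each $b$. This
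decomposition is unique.
\end{lem}
\begin{proof}
By (\ref{faithful}), the endomorphisms of $F$ which preserve the flag
and are diagonal in the basis $e$ form a unital subalgebra of
$\CC^J$. The stabilizer is its group of units. Every unital
subalgebra of $\CC^J$ is spanned by the characteristic functions of
the blocks of a partition. Finally, the point is fixed by $T_\pi$
exactly when the characteristic functions of $J_1,\dots,J_r$ lie in
this subalgebra, and they are then the projectors of the required
decomposition.
\end{proof}

Let $Q_l^\circ(\gamma)$ be the open subspace where the stabilizer is
the group $\CC^*$ of scalars. The torus $T/\CC^*$ acts freely on it,
and we obtain the algebraic space
\begin{align*}
Y_l(\gamma)=Q_l^\circ(\gamma)/(T/\CC^*).
\end{align*}
By Lemma~\ref{lem:stab}, it is empty if the support of $\gamma$ is
disconnected.

\subsection{An Euler characteristic formula}
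\begin{prop}\label{prop:euler}
We have
\begin{align}\label{euler}
N_{n,\gamma}(U)=-\frac{1}{\gamma!}\sum_{l\ge1}c_l
\int_{Y_l(\gamma)}\nu\,d\chi.
\end{align}
\end{prop}
\begin{proof}
Let $Q_l^\pi\subset Q_l(\gamma)$ be the fixed locus of $T_\pi$. We
first show that
\begin{align}\label{cancel}
\sum_{l\ge1}c_l\,P(Q_l^\pi,\nu)=0
\end{align}
if $\pi$ has $r\ge2$ blocks. At a point of $Q_l^\pi$, the flag is a
direct sum of filtrations of $F^1,\dots,F^r$. Let
$S_b\subset\{1,\dots,l\}$ be the set of steps at which the filtration
of $F^b$ jumps. Deleting repetitions gives a flag of length
$l_b=|S_b|\ge1$ in $F^b$. Conversely, any such flags, together with
any subsets $S_b$ of sizes $l_b$ whose union is $\{1,\dots,l\}$, give
a point of $Q_l^\pi$.

Let $R(l_1,\dots,l_r)$ be the space of tuples of framed sheaves $F^b$
as in Lemma~\ref{lem:stab} with flags of lengths $l_b$, weighted by
$\nu(\bigoplus_bF^b)$. We have described a bijective morphism to
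$Q_l^\pi$ from a disjoint union of such spaces. The number of copies
of $R(l_1,\dots,l_r)$ is the number of choices of the $S_b$, which is
the coefficient of $x_1^{l_1}\cdots x_r^{l_r}$ in
$(\prod_b(1+x_b)-1)^l$. But
\begin{align*}
\sum_{l\ge1}c_l\Bigl(\prod_{b=1}^r(1+x_b)-1\Bigr)^l
=\sum_{b=1}^r\log(1+x_b)
\end{align*}
contains no monomial involving two different variables. This proves
(\ref{cancel}).

By Lemma~\ref{lem:stab}, the complement of $Q_l^\circ(\gamma)$ is the
union of the $Q_l^\pi$ for partitions with at least two blocks. An
intersection of such loci is the locus of the common refinement. So
(\ref{cancel}) and inclusion-exclusion give
\begin{align*}
(q-1)\sum_lc_l\,P(\mM_l(\gamma),\nu)
&=\frac{q-1}{P(G)}\sum_lc_l\,P(Q_l^\circ(\gamma),\nu)\\
&=\frac{(q-1)^d}{P(G)}\sum_lc_l\,P(Y_l(\gamma),\nu).
\end{align*}
Since $P(\GL(a,\CC))=q^{a(a-1)/2}\prod_{k=1}^a(q^k-1)$, the factor
$(q-1)^d/P(G)$ tends to $1/\gamma!$.
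\end{proof}

\begin{exam}
Let $C$ be a $(-1,-1)$-curve, $\gamma=2[C]$ and $n=0$. The only
semistable sheaf is $\oO_C(-1)^{\oplus2}$, where $\nu=1$. Here $Q_1$
is a point and $Q_2=\PP^1$, so $Y_1$ is empty and $Y_2$ is a point.
We recover $N_{0,2[C]}=-\frac12\cdot(-\frac12)=\frac14$.
\end{exam}

\section{Sheaves on cyclic covers}
By Proposition~\ref{prop:euler}, all terms of (\ref{mult}) vanish if
the support of $\gamma$ is disconnected. From now on we assume that
$C$ is connected, as in~\cite[Section~3]{Todjac}, and that it is a
deformation retract of $U$.

\subsection{Cyclic neighborhoods and unwindings}\label{subsec:cyclic}
Let $x\in C$ be a \textit{non-separating} node, which means that the
partial normalization $C^\dag$ of $C$ at $x$ is connected. Let
$x_1,x_2\in C^\dag$ be the points over $x$. Take copies of $C^\dag$
indexed by $a\in\ZZ$, and glue $x_1$ in the $a$-th copy to $x_2$ in
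the $(a+1)$-th copy. The result is a connected covering
$\wt C_\infty$ of $C$, which extends uniquely to a covering
$\wt U_\infty$ of $U$. Let $\tau$ be the deck transformation
$a\mapsto a+1$. Dividing by $\tau^m$ gives the $m$-fold cyclic cover
\begin{align*}
\wt C_m\subset\wt U_m.
\end{align*}
We write $\sigma$ for each of the projections to $U$.

\begin{defi}\label{def:cyclic}
(i) (\cite[Definition~3.3]{Todjac}.) Consider the operation which
replaces $C\subset U$ by a connected subcurve of some $\wt C_m$, with
$m$ finite, together with a small neighborhood of it in $\wt U_m$. A
\textit{cyclic neighborhood} of $C\subset X$ is a local curve obtained
from a small neighborhood of $C$ in $X$ by finitely many such
operations, possibly none.

(ii) An \textit{unwinding} of $C\subset U$ is a compact connected
subcurve $C'\subset\wt C_\infty$ together with a small neighborhood
$U'\subset\wt U_\infty$. A local curve is \textit{admissible} if it
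is obtained from one with $U\subset X$ by finitely many unwindings,
possibly none.
\end{defi}

Suppose that $C'$ lies in fewer than $m$ consecutive copies of
$C^\dag$. Then the local isomorphism $\wt U_\infty\to\wt U_m$ is
injective on $C'$, and hence on a neighborhood of $C'$. Thus an
unwinding embeds into $\wt U_m$ for all large $m$, and admissible
local curves are cyclic neighborhoods.

Let $\Lambda(\gamma)$ be the set of effective cycles $\gamma'$ on
$\wt C_\infty$ with connected support and $\sigma_*\gamma'=\gamma$,
taken up to powers of $\tau$. Each component of $\wt C_\infty$ maps
birationally to its image, so $\gamma'$ has total multiplicity $d$.
It therefore lies in at most $d$ consecutive copies of $C^\dag$, and
$\Lambda(\gamma)$ is finite.

If $m>d$, a connected effective lift of $\gamma$ to $\wt C_m$ has no
component in at least one of the copies of $C^\dag$. So it comes from
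a connected lift to $\wt C_\infty$, unique up to powers of $\tau^m$.
Consequently the connected lifts to $\wt C_m$ consist of exactly $m$
translates of each element of $\Lambda(\gamma)$.

\subsection{Fixed points of a torsion line bundle}
Let $p$ be a prime and $\zeta=e^{2\pi\sqrt{-1}/p}$. As for any
unramified cyclic cover, there is a line bundle $L$ on $U$ with an
isomorphism $L^{\otimes p}\cong\oO_U$ such that
\begin{align*}
\wt U_p=\{y\in L: y^{\otimes p}=1\},
\end{align*}
with $\tau$ acting as multiplication by $\zeta$. Choose a sheet
$D_{i,0}$ over each $D_i$, and put $D_{i,a}=\tau^aD_{i,0}$ for
$a\in\ZZ/p$. Each component of $\wt C_p$ meets exactly one of the
$D_{i,a}$, and we call that component $C_{i,a}$. Frames on covers and
on unwindings are always taken with respect to the lifts of the
$D_i$.

The sheet $D_{i,0}$ trivializes $L|_{D_i}$, so it identifies
$V_i(F\otimes L)$ with $V_i(F)$. Since $L$ has degree zero on each
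$C_i$, tensoring with $L$ preserves slopes. We obtain an automorphism
\begin{align*}
g\colon(F,F_\bullet,e)\mapsto(F\otimes L,F_\bullet\otimes L,e)
\end{align*}
of $Q_l(\gamma)$. It is algebraic by GAGA, commutes with $T$,
preserves $\nu$, and satisfies $g^p=1$. For $\lambda\in(\ZZ/p)^J$, we
set
\begin{align*}
\zeta^\lambda=(\zeta^{\lambda_j})_{j\in J}\in T,\qquad
g_\lambda=\zeta^\lambda g,\qquad
\gamma_\lambda=\sum_{j\in J}[C_{i(j),\lambda_j}].
\end{align*}
Frames for $\gamma_\lambda$ are indexed by the same set $J$. A frame
of $\wt F$ gives a frame of $\sigma_*\wt F$, because
\begin{align}\label{sheets}
V_i(\sigma_*\wt F)=\bigoplus_{a\in\ZZ/p}V_{i,a}(\wt F).
\end{align}

\begin{lem}\label{lem:fixed}
(i) Push-forward gives a $T$-equivariant bijective morphism
\begin{align*}
\sigma_*\colon Q_l(\gamma_\lambda)\to Q_l(\gamma)^{g_\lambda}.
\end{align*}

(ii) For $(\wt F,\wt e)\in Q_1(\gamma_\lambda)$ with image $(F,e)$,
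push-forward gives an isomorphism of possibly non-reduced germs
\begin{align*}
\Def(\wt F,\wt e)\cong\Def(F,e)^{g_\lambda}.
\end{align*}
\end{lem}
\begin{proof}
We have $\sigma_*\oO_{\wt U_p}=\bigoplus_{k=0}^{p-1}L^{-k}$. A sheaf
$\wt F$ on $\wt U_p$ is therefore the same as a sheaf
$F=\sigma_*\wt F$ on $U$ with a map
\begin{align*}
\phi\colon F\to F\otimes L,\qquad\phi^p=1,
\end{align*}
namely multiplication by $y$. Subsheaves of $\wt F$ correspond to
subsheaves of $F$ preserved by $\phi$, with the same slopes. The
maximal destabilizing subsheaf of a pure $F$ is preserved by $\phi$,
by its uniqueness. So $F$ is semistable if and only if $\wt F$ is.

The map $\phi$ acts on the $a$-th summand of (\ref{sheets}) by
$\zeta^a$. Hence a frame $e$ of $F$ comes from a frame of $\wt F$ of
type $\gamma_\lambda$ if and only if
\begin{align}\label{eigen}
\phi(e_j)=\zeta^{\lambda_j}e_j\qquad(j\in J).
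\end{align}
On the other hand, $(F,F_\bullet,e)$ is fixed by $g_\lambda$ if and
only if there is an isomorphism $\phi\colon F\to F\otimes L$ which
preserves the flag and satisfies (\ref{eigen}). Framed sheaves have
no non-trivial automorphisms, so such a $\phi$ is unique and
automatically satisfies $\phi^p=1$. This proves (i).

For (ii), a morphism from a germ $S$ to $\Def(F,e)^{g_\lambda}$ is a
framed deformation over $S$ which admits an isomorphism $\phi$
satisfying (\ref{eigen}). Again $\phi$ is unique and $\phi^p=1$. So
this is the same as a framed deformation of $(\wt F,\wt e)$ on
$\wt U_p\times S$.
\end{proof}

\section{Comparison of the invariants}\label{sec:compare}
In this section we prove the covering formula and deduce
Theorem~\ref{thm:main}. We need the following statement, whose proof
is given in Section~\ref{sec:behrend} and uses nothing from the
present section.

\begin{prop}\label{prop:behrend}
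Let $C'\subset U'$ be an unwinding of an admissible local curve
$C\subset U$. For any semistable sheaf $F'$ supported on $C'$, we
have
\begin{align*}
\nu_{U'}(F')=\nu_U(\sigma_*F').
\end{align*}
\end{prop}

\subsection{The covering formula}
\begin{thm}\label{thm:cover}
Let $C\subset U$ be an admissible local curve with a chosen
non-separating node. For all $n$ and $\gamma$, we have
\begin{align*}
N_{n,\gamma}(U)=\sum_{\gamma'\in\Lambda(\gamma)}N_{n,\gamma'}(U'),
\end{align*}
where $U'$ is a small neighborhood of the support of $\gamma'$ in
$\wt U_\infty$.
\end{thm}
\begin{proof}
Take a prime $p>d$, and let $g$ act on $Y_l(\gamma)$. The orbit of
$u\in Q_l^\circ(\gamma)$ is fixed if and only if $tgu=u$ for some
$t\in T$. Such a $t$ depends only on the orbit and is unique up to a
scalar. Since $g^p=1$, the element $t^p$ stabilizes $u$, so it is a
scalar. Therefore exactly $p$ of the possible $t$ have the form
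$\zeta^\lambda$. By Lemma~\ref{lem:fixed}~(i), we obtain a morphism
\begin{align*}
\coprod_{\lambda\in(\ZZ/p)^J}Y_l(\gamma_\lambda)\to Y_l(\gamma)^g
\end{align*}
all of whose fibers have exactly $p$ points.

Only those $\lambda$ for which $\gamma_\lambda$ has connected support
contribute. By Subsection~\ref{subsec:cyclic}, the cycles which occur
are the $p$ translates of each $\gamma'\in\Lambda(\gamma)$. Each
translate equals $\gamma_\lambda$ for $\gamma!/\gamma'!$ values of
$\lambda$, this number being a product of multinomial coefficients.
Using Proposition~\ref{prop:behrend} and cancelling the factor $p$,
we get
\begin{align*}
\int_{Y_l(\gamma)^g}\nu_U\,d\chi
=\sum_{\gamma'\in\Lambda(\gamma)}\frac{\gamma!}{\gamma'!}
\int_{Y_l(\gamma')}\nu_{U'}\,d\chi.
\end{align*}
The group $\ZZ/p$ preserves $\nu_U$ and acts freely on the complement
of $Y_l(\gamma)^g$. Hence
\begin{align*}
\int_{Y_l(\gamma)}\nu_U\,d\chi
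\equiv\sum_{\gamma'\in\Lambda(\gamma)}\frac{\gamma!}{\gamma'!}
\int_{Y_l(\gamma')}\nu_{U'}\,d\chi\pmod p.
\end{align*}
Both sides are integers independent of $p$, so they are equal. Now
multiply by $-c_l/\gamma!$, sum over $l$, and apply (\ref{euler}).
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}
\begin{proof}
For a cycle $\gamma$ on an admissible local curve, put
\begin{align*}
\Delta(\gamma,U)=N_{n,\gamma}(U)
-\sum_{k\ge1,\ k|(n,\gamma)}\frac{1}{k^2}N_{1,\gamma/k}(U).
\end{align*}
If $k$ divides a lift of $\gamma$, then it divides $\gamma$. For
$k|\gamma$, multiplication by $k$ identifies $\Lambda(\gamma/k)$ with
the set of elements of $\Lambda(\gamma)$ divisible by $k$. Applying
Theorem~\ref{thm:cover} to each term of $\Delta$, we obtain
\begin{align}\label{defect}
\Delta(\gamma,U)=\sum_{\gamma'\in\Lambda(\gamma)}\Delta(\gamma',U').
\end{align}

Now let $C\subset X$ and $\gamma$ be as in the theorem. We claim that
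$\Delta(\gamma',U')=0$ for every local curve $C'\subset U'$ obtained
from $C\subset X$ by unwindings, and every effective lift $\gamma'$
of $\gamma$ whose support is all of $C'$. We use lexicographic
induction on the pair of non-negative integers
\begin{align*}
\bigl(d-\sharp\{\text{components of }C'\},\
\sharp\{\text{nodes of }C'\}\bigr).
\end{align*}
If $C'$ has no non-separating node, then it is a tree of $\PP^1$, and
the claim holds by assumption.

Otherwise we choose such a node. By (\ref{defect}), it is enough to
check that the pair is smaller for the support $C''$ of each element
of $\Lambda(\gamma')$. The map $C''\to C'$ is surjective, so $C''$
has at least as many components as $C'$. If it has the same number,
then the two curves have the same normalization, and the nodes of
$C''$ map injectively to those of $C'$. If every node were in the
image, then $C''\to C'$ would be an isomorphism. Its inverse would be
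a section of a connected infinite covering, which is impossible. So
$C''$ has fewer nodes, and the claim follows.

If $C$ is a tree, then (\ref{mult}) is part of the assumption. If
not, it follows from (\ref{defect}) and the claim.
\end{proof}

\begin{rmk}
With $\nu$ replaced by a constant function,
Sections~\ref{sec:frames}--\ref{sec:compare} alone prove the Euler
characteristic version~\cite[Theorem~4.9]{Todjac}.
\end{rmk}

\section{Comparison of Behrend functions}\label{sec:behrend}
It remains to prove Proposition~\ref{prop:behrend}. We use the Milnor
fiber formula (\cite[Section~1.2]{Beh},~\cite[Section~4]{JS}): if a
germ $Z\subset(\CC^k,0)$ is the critical locus of a holomorphic
function $f$, with Milnor fiber $\MF(f)$ at $0$, then
\begin{align}\label{milnor}
\nu_Z(0)=(-1)^k\bigl(1-\chi(\MF(f))\bigr).
\end{align}
We want to apply this to $Z=\Def(F,e)$ with a $g_\lambda$-invariant
function $f$. In general, averaging a function changes its critical
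locus. We prevent this by prescribing the leading part of $df$.

\subsection{Potentials}
Let $R=\CC\{z_1,\dots,z_k\}$, with maximal ideal $\mm$ and module of
holomorphic one forms $\Omega^1$. Let $Z$ be the germ defined by an
ideal $I\subset\mm^2$, and let $\fF$ be a flat deformation over $Z$
of a compactly supported sheaf $F$ on $U$. It has a Kodaira-Spencer
class and an obstruction class,
\begin{align*}
\kappa\in\Ext^1(F,F)\otimes\mm/\mm^2,\qquad
o\in\Ext^2(F,F)\otimes I/\mm I.
\end{align*}
The first is the class of the extension $\fF/\mm^2\fF$. The second is
the obstruction to extending $\fF$ from $A=R/(I+\mm^s)$ to
$A'=R/(\mm I+\mm^s)$, for $s\gg0$. Explicitly
(cf.~\cite[Section~3]{Tho}), it is the class of the exact sequence
\begin{align}\label{yoneda}
0\to F\otimes I/\mm I\to\fF_A\otimes_A\mm A'\to\fF_A\to F\to0.
\end{align}
The volume form gives a trace map
$\int\tr\colon\Ext^3(F,F)\to H^3_c(U,\oO_U)\to\CC$, which defines
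the Serre pairing. We set
\begin{align*}
\theta(\fF)=\int\tr(\kappa\circ o)\ \in\
\mm/\mm^2\otimes I/\mm I=I\Omega^1/\mm I\Omega^1.
\end{align*}
The classes $\kappa$ and $o$, and hence $\theta$, commute with
pull-back by maps of germs. Moreover, for a line bundle $L$ on $U$
and a family $\wt\fF$ on a finite covering $\sigma$ of $U$, we have
\begin{align}\label{theta}
\theta(\fF\otimes L)=\theta(\fF),\qquad
\theta(\sigma_*\wt\fF)=\theta(\wt\fF).
\end{align}
Indeed, both functors are exact, so they respect the extensions
defining $\kappa$ and $o$, and their Yoneda product. They also
preserve $\int\tr$: tensoring with a line bundle does not change
traces, and the trace of a push-forward is the sum of the traces over
the sheets.

\begin{defi}
A \textit{potential} for $\fF$ is a function $f\in\mm$ whose partial
derivatives generate $I$, and such that
\begin{align*}
df\equiv\theta(\fF)\pmod{\mm I\Omega^1}.
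\end{align*}
We say that $\Def(F,e)$ has a potential if its universal family does.
\end{defi}

The existence of a potential does not depend on the presentation of
$Z$, since two presentations with $I\subset\mm^2$ differ by a change
of coordinates. The reason for the definition is the following:

\begin{lem}\label{lem:average}
The average of finitely many potentials for $\fF$ is a potential.
\end{lem}
\begin{proof}
The congruence is preserved by averaging. So the partial derivatives
of the average lie in $I$, and have the same classes in $I/\mm I$ as
those of any one of the potentials. They generate $I$ by Nakayama's
lemma.
\end{proof}

\subsection{Potentials on the projective 3-fold}
On $X$ itself, potentials are provided by the Darboux theorem, which
refines the critical charts of~\cite{JS}.

\begin{thm}[{\cite{PTVV}, \cite[Theorem~1.1]{BBBJ}}]\label{thm:darboux}
The derived stack of coherent sheaves on $X$ has a $(-1)$-shifted
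symplectic form, given at each point by the Serre pairing. Each point
$F$ has a smooth chart $(\mathrm{Spec}\,B,0)$, of relative dimension
$\dim\End(F)$ and minimal at $0$, of the following form. The algebra
$B^0$ is smooth, with \'etale coordinates $z_1,\dots,z_k$. The dg
algebra $B$ is freely generated over $B^0$ by $w_1,\dots,w_k$ in
degree $-1$ and by some variables in degree $-2$. The differential
sends $w_j$ to $\partial f/\partial z_j$ for some $f\in B^0$, and the
symplectic form pulls back to $\sum_jdw_j\,dz_j$.
\end{thm}

\begin{lem}\label{lem:start}
If $U\subset X$, then every $\Def(F,e)$ has a potential.
\end{lem}
\begin{proof}
In Theorem~\ref{thm:darboux}, we may assume that $f$ and the $z_j$
vanish at $0$. The classical truncation of the chart is a miniversal
deformation of $F$, whose base $Z_0$ is the critical locus of $f$.
The vectors $\partial/\partial z_j$ and $\partial/\partial w_j$ give
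dual bases of $\Ext^1(F,F)$ and $\Ext^2(F,F)$. The tangent and
obstruction classes of the derived stack are the usual ones for
sheaves. (cf.~\cite[Appendix~A]{STV},~\cite{HT}.) The obstruction to
lifting $B\to A$ to $A'$ sends each $w_j$ to the class of its
differential in $I/\mm I$. Thus, up to sign conventions,
\begin{align*}
\kappa=\sum_j\frac{\partial}{\partial z_j}\otimes z_j,\qquad
o=\sum_j\frac{\partial}{\partial w_j}\otimes
\frac{\partial f}{\partial z_j}.
\end{align*}
So a non-zero constant multiple of $f$ is a potential on $Z_0$. Since
$\Def(F,e)$ is smooth over $\mM(U)$, it is the product of $Z_0$ with
a smooth germ, and its family is pulled back from $Z_0$. The
pull-back of the potential is a potential.
\end{proof}

\subsection{A parity computation}
For compactly supported sheaves $E$ and $F$, we write
\begin{align*}
h(E,F)=\dim\Ext^1(E,F)-\dim\Hom(E,F).
\end{align*}

\begin{lem}\label{lem:parity}
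Let $p$ be odd, let $\wt F$ be a sheaf on $\wt U_p$ supported on
$\wt C_p$, and put $F=\sigma_*\wt F$. Then
$h(F,F)\equiv h(\wt F,\wt F)\pmod 2$.
\end{lem}
\begin{proof}
We first check that $\chi(E,E')=0$ for sheaves $E$, $E'$ supported on
$\wt C_p$. By additivity we may assume that $E'=u_*M$, where
$u\colon\Sigma\to\wt U_p$ is the normalization of a component of
$\wt C_p$, and $M$ is a line bundle on $\Sigma$. The support of $E$
has codimension at least two, so $E$ has rank zero and trivial
determinant. The same is true of $\mathbf{L}u^*E$, and Riemann-Roch
on $\Sigma$ gives $\chi(E,u_*M)=\chi(\mathbf{L}u^*E,M)=0$.

By Serre duality, this vanishing means that $h(E,E')=h(E',E)$. By
adjunction,
\begin{align*}
h(F,F)=\sum_{a\in\ZZ/p}h(\tau^a_*\wt F,\wt F).
\end{align*}
The terms for $a$ and $-a$ are equal, by the symmetry of $h$ and its
invariance under $\tau$. Since $p$ is odd, only the term $a=0$
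survives modulo two.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:behrend}}
\begin{lem}\label{lem:step}
Let $p$ be an odd prime, let $(\wt F,\wt e)$ be a framed semistable
sheaf supported on $\wt C_p$, and let $(F,e)$ be its push-forward. If
$\Def(F,e)$ has a potential, then so does $\Def(\wt F,\wt e)$, and
\begin{align*}
\nu_{\wt U_p}(\wt F)\equiv\nu_U(F)\pmod p.
\end{align*}
\end{lem}
\begin{proof}
The frame $\wt e$ is of type $\gamma_\lambda$ for some $\lambda$, and
$g_\lambda$ generates an action of $\ZZ/p$ on the germ $Z=\Def(F,e)$.
Choosing eigenfunctions as coordinates, we embed $Z$ equivariantly
into its tangent space $W$. Let $\wt W\subset W$ be the fixed
subspace.

The universal family satisfies $g_\lambda^*\fF\cong\fF\otimes L$. By
(\ref{theta}), the class $\theta(\fF)$ is invariant, so $g_\lambda$
takes potentials to potentials. By Lemma~\ref{lem:average}, there is
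an invariant potential $f$ on $W$.

Put $\wt f=f|_{\wt W}$. By invariance, the derivatives of $f$ along
the non-trivial eigenspaces vanish identically on $\wt W$. Hence the
partial derivatives of $\wt f$ generate the ideal of $Z\cap\wt W$ in
$\wt W$. By Lemma~\ref{lem:fixed}~(ii), this germ is
$\Def(\wt F,\wt e)$, and $\fF$ restricts on it to the push-forward of
the universal family $\wt\fF$. Restricting the congruence
$df\equiv\theta(\fF)$ to $\wt W$ and using (\ref{theta}), we get
$d\wt f\equiv\theta(\wt\fF)$. So $\wt f$ is a potential.

The germ $Z$ is smooth over $\mM(U)$ of relative dimension $\dim G$,
and $\dim W-\dim G=h(F,F)$. The corresponding statements hold for
$\wt F$. Thus (\ref{milnor}) gives
\begin{align*}
\nu_U(F)&=(-1)^{h(F,F)}\bigl(1-\chi(\MF(f))\bigr),\\
\nu_{\wt U_p}(\wt F)&=(-1)^{h(\wt F,\wt F)}
\bigl(1-\chi(\MF(\wt f))\bigr).
\end{align*}
The signs agree by Lemma~\ref{lem:parity}. If we take the Milnor
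fibers in an invariant ball, then $\ZZ/p$ acts on $\MF(f)$ with fixed
locus $\MF(\wt f)$. Their Euler characteristics are therefore
congruent modulo $p$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:behrend}]
Suppose that $\Def(F,e)$ has a potential for every framed semistable
sheaf supported on $C\subset U$. Let $C'\subset U'$ be an unwinding,
and let $(F',e')$ be a framed semistable sheaf supported on $C'$. For
every large prime $p$, a neighborhood of $C'$ embeds into $\wt U_p$
over $U$. By Lemma~\ref{lem:step}, the germ $\Def(F',e')$ has a
potential, and
\begin{align*}
\nu_{U'}(F')\equiv\nu_U(\sigma_*F')\pmod p.
\end{align*}
Neither side depends on $p$, so the two are equal. Our supposition
holds for $U\subset X$ by Lemma~\ref{lem:start}, and we have just
seen that it passes to unwindings. Hence it holds for every
admissible local curve, and the proof is complete.
\end{proof}

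\end{document}
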